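# A short proof of the Lorenzi–Pouchol theorem on selection with several fitness peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenzi and Pouchol proved that the solution of $\partial_t n=(r(x)-\rho(t))n$, with $\rho=\int n\,dx$, converges to an explicit combination of Dirac masses at the nondegenerate maxima of $r$. They also showed that $\max r-\rho(t)\sim d/(2t)$ in dimension $d$. We prove both statements with one rescaled integral and one application of l'Hôpital's rule. The proof needs no prior convergence theorem, no extraction of subsequences and no second-order asymptotic expansion. It also removes the extra smoothness previously assumed for the rate.

## 1. The theorem and its background

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $r,n^0\in C(\overline\Omega)$ with $n^0\ge 0$. Let $n\in C([0,\infty);L^1(\Omega))$ solve

$$
\partial_t n=(r(x)-\rho(t))\,n,\qquad \rho(t)=\int_\Omega n(t,x)\,dx,\qquad n(0,\cdot)=n^0. \tag{1}
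$$

Put $M=\max_{\overline\Omega}r$ and assume the following.

**(H1)** $M>0$, and $r=M$ at exactly $N\ge1$ points $x_1,\dots,x_N$, called the peaks. They all lie in $\Omega$. Near each peak $r$ is $C^2$, and the Hessian $H_i=D^2r(x_i)$ is invertible, hence negative definite.

**(H2)** $n^0(x_i)>0$ for at least one $i$.

The function $r$ may change sign.

**Theorem 1.** *Assume (H1) and (H2). Set*

$$
a_i=A\,\frac{n^0(x_i)}{\sqrt{|\det H_i|}},\qquad\text{with } A>0 \text{ such that } \sum_{i=1}^N a_i=1 .
$$

*Then, as $t\to\infty$,*

$$
\int_\Omega\varphi(x)\,n(t,x)\,dx\longrightarrow M\sum_{i=1}^N a_i\,\varphi(x_i)\quad\text{for all }\varphi\in C(\overline\Omega),
\qquad\text{and}\qquad
M-\rho(t)\sim\frac d{2t}.
$$

This contains the main theorem of Lorenzi and Pouchol [LP, Theorem 2]. For the rate, they also assume that $n^0$ is $C^1$ and $r$ is $C^3$ near the peaks. Their results on the equation with diffusion are separate and are not discussed here.

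Two hypotheses are worded differently in [LP].

- Nondegeneracy is written there as $\det H_i<0$. This is the condition in (H1) when $d$ is odd, and it cannot hold when $d$ is even.
- Condition (H2) is written there as "$\operatorname{supp}n^0$ contains a peak". This must be read as (H2), since otherwise the constant $A$ does not exist. Section 4 nevertheless treats the weaker reading.

### Previous results

Convergence of $\rho$ to $M$ and concentration on the peaks were known before [LP]. For positive $r$, they follow from a bounded-variation estimate or from the explicit solution formula; see Perthame [P]. For sign-changing $r$, [LP] invokes the Lyapunov functional method of Jabin and Raoul [JR] and Pouchol and Trélat [PT].

Starting from this result, [LP] extracts a convergent subsequence and identifies its limit by Laplace's method. The rate is then obtained from a two-term Laplace expansion. I know of no other proof of the full theorem. Later work treats fitness plateaus [Ma] and adds advection [GPP]. The latter also proceeds through a scalar equation for $\rho$.

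### What is new

The new step is Step 3 below. It obtains both $\rho\to M$ and the sharp rate from a single limit, using only leading-order information. This removes the prior convergence theorem and all higher-order asymptotics from the proof. It also gives the rate for $n^0\in C^0$ and $r\in C^2$.

Steps 1 and 2 are classical, and we prove them in full.

- The solution formula in Step 1 appears in [P] and [K], and the function $u$ is also used in [LP].
- Step 2 is the usual rescaling proof of the leading term in Laplace's method. For the resulting weights of Gibbs measures, see Hwang [H].
- The constant $d/2$ in Step 2 is that of equipartition of energy. Related gamma limit laws appear in [BKR] and [SY].

## 2. Proof of Theorem 1

We use l'Hôpital's rule in its standard form [R, Theorem 5.13]. If $F,E$ are differentiable for large $t$, $E'\neq0$ there, $E\to+\infty$ and $F'/E'\to\ell$, then $F/E\to\ell$. No assumption on the limit of $F$ is needed.

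**Step 1. Solve the equation.** Put

$$
V=M-r\ge0,\qquad u(t)=\exp\int_0^t\rho(s)\,ds,\qquad G(t)=\int_\Omega n^0e^{rt}\,dx>0 .
$$

Equation (1) gives $n=n^0e^{rt}/u$, so $\rho=G/u$. The population average of a function $\varphi$ is therefore

$$
\langle\varphi\rangle_t:=\frac1{\rho(t)}\int_\Omega\varphi\, n\,dx
=\frac{\int_\Omega\varphi\, n^0e^{-tV}dx}{\int_\Omega n^0e^{-tV}dx}. \tag{2}
$$

Write $m(t)=\langle V\rangle_t$. Since $u'=\rho u$ and $G'/G=\langle r\rangle_t$, we have

$$
u'=G,\qquad G'=(M-m)\,G. \tag{3}
$$

**Step 2. Rescale at the peaks.** Let $\Omega_i$ be the set of points of $\Omega$ whose nearest peak is $x_i$, with ties going to the smallest index. It contains a ball around $x_i$, and its closure contains no other peak. Let $S_i=(-H_i)^{1/2}$. By Taylor's formula,

$$
V(x)=\tfrac12\,\theta_i(x)\,|S_i(x-x_i)|^2\qquad\text{on }\overline{\Omega_i},
$$

where $\theta_i$ is continuous and positive, with $\theta_i(x_i)=1$. In particular, $\theta_i\ge c$ for some $c>0$.

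Let $f\in C(\overline\Omega)$, and let $g(s)$ be either $e^{-s}$ or $se^{-s}$. In both cases $0\le g(s)\le e^{-s/2}$ for $s\ge 0$. The substitution $x=x_i+t^{-1/2}S_i^{-1}y$ gives

$$
t^{d/2}\int_{\Omega_i}f\,g(tV)\,dx
=\frac1{\sqrt{|\det H_i|}}\int_{\{y\,:\,x\in\Omega_i\}}f(x)\,g\big(\tfrac12\theta_i(x)|y|^2\big)\,dy .
$$

For fixed $y$, we have $x\to x_i$ as $t\to\infty$, and in particular $x\in\Omega_i$ for large $t$. The integrand is bounded in absolute value by $\|f\|_\infty e^{-c|y|^2/4}$. Applying dominated convergence and summing over $i$, we get

$$
t^{d/2}\int_\Omega f\,g(tV)\,dx\longrightarrow
\sum_{i=1}^N\frac{f(x_i)}{\sqrt{|\det H_i|}}\;\int_{\mathbb R^d}g\big(\tfrac12|y|^2\big)\,dy. \tag{4}
$$

The last integral equals $(2\pi)^{d/2}$ for $g(s)=e^{-s}$ and $\frac d2(2\pi)^{d/2}$ for $g(s)=se^{-s}$.

For $(f,g)=(n^0,e^{-s})$, the limit in (4) is a constant $C$, which is positive by (H2). Thus $G(t)\sim Ct^{-d/2}e^{Mt}$. Now take $(f,g)=(\varphi n^0,e^{-s})$ and $(f,g)=(n^0,se^{-s})$, and divide as in (2). This gives

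$$
\langle\varphi\rangle_t\longrightarrow\sum_{i=1}^N a_i\varphi(x_i),
\qquad t\,m(t)\longrightarrow\frac d2 . \tag{5}
$$

**Step 3. Apply l'Hôpital's rule.** By (3),

$$
(Mu-G)'=mG,\qquad (G/t)'=(M-m-1/t)\,G/t . \tag{6}
$$

Since $M>0$, we have $G/t\to\infty$, and $(G/t)'>0$ for large $t$. Hence, by (5) and l'Hôpital's rule,

$$
\lim_{t\to\infty}t\Big(\frac M{\rho}-1\Big)
=\lim_{t\to\infty}\frac{Mu-G}{G/t}
=\lim_{t\to\infty}\frac{t\,m}{M-m-1/t}
=\frac d{2M}.
$$

In particular $\rho\to M$. Multiplying the displayed limit by $\rho$ gives $t(M-\rho)\to d/2$. Finally,

$$
\int_\Omega\varphi\,n\,dx=\rho\,\langle\varphi\rangle_t\longrightarrow M\sum_{i=1}^Na_i\varphi(x_i). \qquad\blacksquare
$$

The proof is complete and does not depend on the remaining sections.

## 3. Comparison with the earlier proof

| Task | Proof in [LP] | Proof above |
|---|---|---|
| $\rho\to M$ | A separate theorem, by a bounded-variation estimate or the explicit formula if $r>0$, and by a cited Lyapunov argument otherwise | A by-product of Step 3 |
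| Limit measure | Weak-∗ compactness, Laplace's formula (cited), uniqueness of limit points | The ratio (2) and the limit (4) |
| Rate | A two-term Laplace expansion (cited), integrated and inverted, with the coefficient identified from $\int_0^t(M-\rho)\sim\frac d2\log t$ | The same limit (4) and l'Hôpital's rule |
| Regularity assumed for the rate | $n^0\in C^1$, $r\in C^3$ | $n^0\in C^0$, $r\in C^2$ |

The saving comes from a cancellation. In the formula $M-\rho=(Mu-G)/u$, the functions $Mu$ and $G$ have the same leading term. Expanding them separately therefore requires two terms of each. The first identity in (6),

$$
(Mu-G)'=\int_\Omega (M-r)\,n^0e^{rt}\,dx,
$$

performs the cancellation exactly. What remains is the integral of a nonnegative function, and its leading term suffices.

Avoiding the second term also closes a small gap. The arXiv version of [LP] uses the expansion

$$
G(t)=t^{-d/2}e^{Mt}\big(C_1+C_2/t+o(1/t)\big)
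$$

for $n^0\in C^1$ and $r\in C^3$. This holds for smoother data, but it can fail at the stated regularity. Take $d=1$, with $r(x_i+z)=1-z^2$ and $n^0(x_i+z)=1+|z|^{3/2}$ for small $z$ at each peak. Then

$$
G(t)=N\,t^{-1/2}e^{t}\big(\sqrt\pi+\Gamma(\tfrac54)\,t^{-3/4}+o(1/t)\big),
$$

which is not of the required form. Theorem 1 shows that the rate claimed in [LP] is still correct for such data.

## 4. When the initial density vanishes at every peak

Suppose that a peak lies in the closed support of $n^0$, but that (H2) may fail. The same identity still relates the rate to $m(t)$. It also recovers the convergence and concentration result on which [LP] relies, including for sign-changing $r$.

**Proposition 2.** *Let $r,n^0\in C(\overline\Omega)$, with $n^0\ge0$ and $M>0$. Suppose that $\{r=M\}$ has Lebesgue measure zero and meets the closed support of $n^0$. Then*

$$
m(t)\to0\qquad\text{and}\qquad M-\rho(t)\sim m(t).
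$$

*Moreover, $\int_{\{V\ge\varepsilon\}}n(t,x)\,dx\to0$ for every $\varepsilon>0$.*

*Proof.* Step 1 applies unchanged. Let $f$ be $n^0$ or $Vn^0$, and let $\varepsilon>0$. The set $\{V<\varepsilon\}$ contains a nonempty open subset of $\Omega$ on which $n^0>0$, and $V>0$ almost everywhere. Hence $\int_{\{V<\varepsilon\}}f>0$. Splitting the numerator at $V=2\varepsilon$ gives

$$
0\le\frac{\int_\Omega Vfe^{-tV}}{\int_\Omega fe^{-tV}}
\le2\varepsilon+e^{-\varepsilon t}\,\frac{\int_\Omega Vf}{\int_{\{V<\varepsilon\}}f}.
$$

Since $\varepsilon$ is arbitrary, this ratio tends to $0$.

For $f=n^0$, this says that $m\to0$, so $G'/G\to M$. For $f=Vn^0$, it says that $D'/D\to M$, where $D=mG=\int_\Omega Vn^0e^{rt}dx$. Thus $G$ and $D$ tend to infinity and have positive derivatives for large $t$. Since $u'=G$ and $(Mu-G)'=D$, l'Hôpital's rule gives

$$
\frac uG\to\frac1M,\qquad\frac{Mu-G}{D}\to\frac1M .
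$$

Therefore $M-\rho=(Mu-G)/u\sim D/G=m$. Finally, $\int_{\{V\ge\varepsilon\}}n\,dx\le\rho\, m/\varepsilon\to0$. ∎

Both conclusions of Theorem 1 can fail under this weaker hypothesis, even with the smoothness assumed in [LP].

**Example.** Let $\Omega=(-2,2)$, and let $r$ be smooth with peaks exactly at $\pm1$. For $0<|z|\le\frac12$, let

$$
r(\pm1+z)=1-z^2,\qquad n^0(\pm1+z)=z^2\big(2\pm\sin\log z^2\big).
$$

Set $n^0(\pm1)=0$, and extend $n^0$ to a nonnegative $C^1$ function on $\overline\Omega$. Both peaks lie in its closed support. With $\mathrm i=\sqrt{-1}$, the substitution $s=tz^2$ gives

$$
t^{3/2}\int_{|z|\le1/2}n^0(\pm1+z)\,e^{-tz^2}dz
=2\Gamma(\tfrac32)\pm\operatorname{Im}\big[\Gamma(\tfrac32+\mathrm i)\,t^{-\mathrm i}\big]+o(1).
$$

The rest of $\Omega$ makes an exponentially small contribution to the integrals in (2). The fraction of the population near $+1$ is therefore

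$$
\frac12+\frac{\operatorname{Im}\big[\Gamma(\frac32+\mathrm i)\,t^{-\mathrm i}\big]}{4\Gamma(\frac32)}+o(1).
$$

This has no limit, because $\Gamma$ has no zeros. By Proposition 2, $\rho\to1$ and the mass concentrates at $\pm1$, so $n(t,\cdot)$ has no weak-∗ limit.

In $m(t)$ the two sine terms cancel, and

$$
m(t)\sim\frac{\int_{\mathbb R}z^4e^{-tz^2}dz}{\int_{\mathbb R}z^2e^{-tz^2}dz}=\frac3{2t}.
$$

Proposition 2 then gives $M-\rho(t)\sim3/(2t)$ instead of $1/(2t)$. So (H2) cannot be replaced by the condition on the closed support.
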